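\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H^1}
\newcommand{\gra}{\nabla_{\mathbb H}}
\newcommand{\lap}{\Delta_{\mathbb H}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ginzburg-Landau minimizers and area-minimizing graphs]{Ginzburg-Landau minimizers and area-minimizing graphs in the first Heisenberg group}
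\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape at infinity of the entire minimizers of the Ginzburg-Landau functional in the first Heisenberg group. Every entire area-minimizing graph $t=f(z)$, smooth or not, is followed by the interface of some minimizer, up to an error of order $|z|^{2-\gamma}$. Conversely, a nonconstant minimizer follows one of these graphs, unless all its blow-downs are vertical half-spaces.

It follows that a minimizer which follows a graph has a single blow-down, and that the cones obtained in this way correspond one-to-one to the closed subsets of the circle with at least two points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Set up and notation}

We identify $\R^2$ with $\C$, write $z=x+\ii y$, and use a dot for the Euclidean scalar product. The group $\He$ is $\C\times\R$ with the law
$$(z,t)\circ(z',t')=\big(z+z',\,t+t'+2\,{\rm Im}\,(z\overline{z'})\big).$$
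The left invariant fields $X=\partial_x+2y\partial_t$ and $Y=\partial_y-2x\partial_t$ satisfy $[X,Y]=-4\partial_t$. We set $\lap=X^2+Y^2$ and
$$\gra=(X,Y)=\nabla-2\ii z\,\partial_t,$$
where $\nabla$ is the gradient in $z$.

The open disc of radius $r$ centered at $0\in\C$ is $D_r$, and $\Cyl_r=D_r\times\R$. The Kor\'anyi ball is
$$\BB_r(\xi)=\xi\circ\{|z|^4+t^2\le r^4\}.$$
The points $(z',t')$ of $\BB_r(z,t)$ satisfy $|z'-z|\le r$ and $|t'-t|\le r^2+2r|z|$, and the vertical sections of this ball have length at most $2r^2$.

Perimeter and area are always the horizontal ones, see [FSSC01]. A half-space is \emph{vertical} if it is invariant under the translations in $t$. To a function $f=f(z)$ we attach the planar field
$$V_f=2z-\ii\nabla f,\qquad\mbox{so that}\qquad \dive V_f=4 .$$
The graph $t=f(z)$ has area element $|V_f|\,dz$, and its upward horizontal normal is $-\ii V_f/|V_f|$.

We use throughout the constants
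$$\sigma=\frac83,\qquad \kappa=\frac1{60},\qquad \gamma=\frac1{3600}.$$

\section{Statement of results}

Let $F(u)=(1-u^2)^2$ and
$$\F_\Omega(u)=\int_\Omega|\gra u|^2+F(u)\,dz\,dt .$$
A function $u$ with $|u|\le1$ is a \emph{minimizer} in $\Omega$ if it has locally finite energy and no compactly supported perturbation lowers $\F$. It is \emph{entire} if $\Omega=\He$. Minimizers are smooth solutions of
\begin{equation}\label{eq}
\lap u+2u(1-u^2)=0 .
\end{equation}
A \emph{blow-down} of an entire minimizer $u$ is a set $E$ such that $u(r_kz,r_k^2t)$ converges in $L^1_{\rm loc}$ to $\chi_E-\chi_{\He\setminus E}$ for some $r_k\to\infty$. Blow-downs minimize the perimeter locally. We call $u$ \emph{asymptotically flat} if all its blow-downs are vertical half-spaces.

The Euclidean counterpart of~\eqref{eq} is the subject of De Giorgi's conjecture, and its entire minimizers are one-dimensional up to dimension seven [S09]. In the Heisenberg group, Birindelli and Prajapat [BP01] proved one-dimensional symmetry for solutions with uniform limits in a horizontal direction. Birindelli and Lanconelli [BL03] then found a cylindrically symmetric solution which increases in $t$. Birindelli and Valdinoci [BV06] established density estimates for minimizers, and deduced that the rescaled level sets of this solution approach the plane $\{t=0\}$. They also constructed minimizers near every vertical plane in periodic media, and observed that their periodic construction cannot reach the other planes.

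On the other hand, $\He$ contains a great many entire area-minimizing surfaces. The complete stable ones of class $C^2$ are planes and paraboloids [HRR10], but there are infinite-dimensional families of less regular graphs and cones, see [CHY07], [R09] and [NGR20]. One would like to know which of these surfaces describe the interface of a minimizer of $\F$, and whether a minimizer has a definite shape at infinity at all. We answer both questions, outside the asymptotically flat case.

An \emph{area-minimizing graph} is a function $f:\R^2\to\R$ whose epigraph $\{t>f(z)\}$ minimizes the perimeter locally in $\He$. By Theorem~\ref{graphs} below, we may take $f$ continuous.

\begin{defn}\label{shadow}
We say that $u$ \emph{shadows} $f$ if $u_t>0$ and there is $C>0$ such that
$$\pm u(z,t)\ge\frac34\qquad\mbox{whenever}\qquad \pm\big(t-f(z)\big)\ge C\,(1+|z|)^{2-\gamma}.$$
\end{defn}

Since $t$ scales as $|z|^2$, the error in this definition gains a power over the natural scaling. Our main result is the following.

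\begin{thm}\label{exist}
Every area-minimizing graph is shadowed by an entire minimizer of $\F$.
\end{thm}

No regularity, symmetry or nondegeneracy is required of the graph, and it need not be a cone. In the Euclidean space, minimizers with a prescribed non-flat shape have been built near particular hypersurfaces, such as the Bombieri--De Giorgi--Giusti graph [DKW11] and Lawson cones [LWW17] (see also [PW13] and [LS26]). Those constructions rely on smooth approximate solutions and on the Jacobi operator, which are not at our disposal here.

The next result says that Theorem~\ref{exist} accounts for all the non-flat behaviours.

\begin{thm}\label{converse}
Let $u$ be a nonconstant entire minimizer of $\F$ which is not asymptotically flat. Then either $u$ or $-u$ shadows an area-minimizing graph.
\end{thm}

We now describe the blow-downs. Let $\Lambda$ be a closed subset of the unit circle with at least two points. We define a function $f^\Lambda$ which vanishes on the half-lines from $0$ through the points of $\Lambda$. On the sector over a complementary arc with midpoint $e^{\ii\beta}$ and length $2a$, we set
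\begin{equation}\label{cone}
f^\Lambda\big(re^{\ii(\beta+\varphi)}\big)=2r^2\,\frac{\sin\varphi\,\sin(|\varphi|-a)}{\sin a},\qquad |\varphi|\le a .
\end{equation}
The whole circle gives the plane $t=0$, and $\Lambda=\{\pm\ii\}$ gives the paraboloid $t=-2xy$. Cones of this kind appear in [R09] and [NGR20].

\begin{thm}\label{blow}
Let $u$ be as in Theorem~\ref{converse}. Then, up to a change of sign of $u$, there is a unique $\Lambda$ such that
$$u(rz,r^2t)\longrightarrow{\rm sign}\,\big(t-f^\Lambda(z)\big)\qquad\mbox{as } r\to\infty,$$
locally uniformly outside the graph of $f^\Lambda$. Every closed subset $\Lambda$ of the circle with at least two points occurs for some entire minimizer.
\end{thm}

In particular, blow-downs are cones and do not depend on the sequence of scales. The proof uses no monotonicity formula.

The three theorems rest on a description of the area-minimizing graphs. Let $\K$ be the class of the convex, non-affine functions $\psi:\R^2\to\R$ with $\psi(0)=0$ and $|\nabla\psi|=1$ almost everywhere.

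\begin{thm}\label{graphs}
\begin{itemize}
\item[(i)] For each $\psi\in\K$ there is exactly one locally Lipschitz function $f_\psi$ such that $f_\psi(0)=0$ and $V_{f_\psi}=|V_{f_\psi}|\nabla\psi$ almost everywhere. It is an area-minimizing graph.
\item[(ii)] Let $E$ be a local perimeter minimizer in $\He$ with nonzero perimeter, which contains its upward translates. Then $E$ is either a vertical half-space or the epigraph of $f_\psi+c$, with $\psi\in\K$ and $c\in\R$.
\end{itemize}
\end{thm}

Theorem~\ref{graphs} is auxiliary, and we prove it because we need its quantitative form. It uses the calibrations of [CHY07] and [R09], and the known passage from planar least gradient problems to optimal transport ([GRS17], [DS19]). The function $\psi$ is the Kantorovich potential for the transport of the Lebesgue measure to infinity. The role of the set $\Lambda$ has a parallel in the theory of spacelike surfaces of constant mean curvature [CT90], which is tied to the minimal graphs of the Riemannian Heisenberg space [FM09].

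The plan of the proof is to attach to a minimizer, at each large scale, an approximate Kantorovich potential, with errors which gain a power of the scale. Along its transport rays these errors can be summed, and this gives Theorem~\ref{converse}. The difficulty in Theorem~\ref{exist} is an instability. A function $\psi\in\K$ is a supremum of affine functions, and an error committed at a large scale may erase some of them at all the smaller scales. Thus we cannot simply impose the graph as a boundary datum on larger and larger domains. We let the heights of the affine functions vary in a simplex, and we select the right datum by the Knaster--Kuratowski--Mazurkiewicz lemma.

\begin{rem}
We do not prove that asymptotically flat minimizers are one-dimensional, nor that the minimizer in Theorem~\ref{exist} is unique. The value of $\gamma$ is not meant to be optimal.
\end{rem}

We will use the following known facts, in which $C$, $c$ and $r_0$ are absolute constants. Let $u$ be a minimizer in a domain containing $\BB_{2r}(\xi)$, with $r\ge r_0$.
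\begin{itemize}
\item[(F1)] $\F_{\BB_r(\xi)}(u)\le Cr^3$.
\item[(F2)] If $|u(\xi)|\le3/4$, each of the sets $\{u\ge3/4\}$ and $\{u\le-3/4\}$ has measure at least $cr^4$ in $\BB_r(\xi)$.
\item[(F3)] If $|u|\ge3/4$ in $\BB_r(\xi)$, then $1-|u(\xi)|+|\gra u(\xi)|\le Ce^{-cr}$.
\item[(F4)] If $u$ is entire and nonconstant, every sequence $r_k\to\infty$ has a subsequence which gives a blow-down $E$. This set minimizes the perimeter locally, $0\in\partial E$, and the convergence is locally uniform outside $\partial E$.
\end{itemize}
For (F1), (F2) and (F4), see Theorems 1.1, 1.2 and Corollary 4.1 of [BV06], together with the $\Gamma$-convergence theorem of [MSC01]. Property (F3) follows from the maximum principle and interior estimates, since $\lap(1-|u|)\ge2(1-|u|)$ where $|u|\ge3/4$. The strong maximum principle and the Harnack inequality for $\lap$ are in [B69].

\section{Proof of Theorem~\ref{graphs}}\label{sec:planar}

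\subsection{Approximate calibrations in the plane.}
Let $D$ be a disc, $f\in W^{1,1}(D)$, and let $\psi$ be $1$-Lipschitz. We define the \emph{deficit}
$$\Def_D(f,\psi)=\int_D|V_f|-V_f\cdot\nabla\psi\,dz .$$
The integrand is nonnegative. Since $\dive V_f=4$, for Lipschitz functions $\psi$, $\psi'$ which agree on $\partial D$ we have
\begin{equation}\label{parts}
\int_DV_f\cdot\nabla(\psi-\psi')=4\int_D(\psi'-\psi).
\end{equation}
Likewise, for $\zeta\in C^1_c(D)$,
\begin{equation}\label{pair}
\int\zeta\,V_f\cdot\nabla\psi=-\int\psi\,(V_f\cdot\nabla\zeta+4\zeta).
\end{equation}
By~\eqref{pair}, the deficit is lower semicontinuous when $\psi$ converges uniformly and $f$ converges in $L^1$, with $V_f$ bounded in $L^1$.

\begin{lemma}\label{lax}
Suppose that $\Def_{D_\rho}(f,\psi)\le\e^6\rho^3$, with $0\le\e\le1$. Then, for an absolute constant $C$:
\begin{itemize}
\item[(a)] for each $z\in D_\rho$ there is $w\in\partial D_\rho$ with
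$$\psi(w)-\psi(z)\ge|w-z|-C\e^2\rho;$$
\item[(b)] if also $\Def_{D_\rho}(f,\psi')\le\e^6\rho^3$, the oscillation of $\psi-\psi'$ in $D_{\rho/2}$ is at most $C\e\rho$;
\item[(c)] if $\psi(0)=0$ and $\psi\ge-(1-\delta)\rho$ on $\partial D_\rho$, with $\delta\in(0,1)$, then
$$\int_{D_{\delta\rho/2}}|V_f|\le C\rho^3 .$$
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $f$ by $f(\rho z)/\rho^2$ and $\psi$ by $\psi(\rho z)/\rho$, we assume $\rho=1$. We may also assume $\e>0$.

(a) Let $\psi^*(z)=\max_{|w|=1}(\psi(w)-|w-z|)$. This function is $1$-Lipschitz, $\psi^*\le\psi$, and equality holds on $\partial D_1$. By~\eqref{parts},
$$4\int_{D_1}(\psi-\psi^*)=\int_{D_1}V_f\cdot\nabla(\psi^*-\psi)\le\e^6 .$$
As $\psi-\psi^*$ is $2$-Lipschitz and vanishes on the boundary, it is at most $C\e^2$.

(b) Let $z\in D_{1/2}$. We apply (a) to $(\psi+\psi')/2$. The resulting point $w$ satisfies (a) for both $\psi$ and $\psi'$, with twice the constant. Put $\theta(z)=(w-z)/|w-z|$. If $\chi$ is either of the two functions and $z+h\in D_{1/2}$, then
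$$\chi(z+h)\ge\chi(w)-|w-z-h|\ge\chi(z)+\theta(z)\cdot h-|h|^2-C\e^2 .$$
Exchanging $z$ and $z+h$, we also get
$$\chi(z+h)-\chi(z)\le\theta(z+h)\cdot h+|h|^2+C\e^2 .$$
Divide a segment of $D_{1/2}$ into about $1/\e$ equal steps $h$, and add these inequalities. The lower and the upper sums do not depend on $\chi$. Their difference telescopes, and is at most $C\e$.

(c) Let $r=\delta/2$, and let $\psi'$ be the median of the three functions $\psi$ and $r\pm{\rm dist}\,(\cdot,D_r)$. It is $1$-Lipschitz, constant in $D_r$, and equal to $\psi$ on $\partial D_1$. Hence, by~\eqref{parts},
$$\int_{D_r}|V_f|\le\Def_{D_1}(f,\psi')=\Def_{D_1}(f,\psi)+4\int_{D_1}(\psi'-\psi)\le C.\qedhere$$
\end{proof}

The next lemma shows that the potential determines the graph in a stable way.

\begin{lemma}\label{stab}
Let $\psi\in\K$ satisfy $\psi\ge-(1-\delta)\rho$ on $\partial D_\rho$. Suppose that, for $j=1,2$,
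$$\int_{D_\rho}|V_{f_j}|\le L\rho^3\qquad\mbox{and}\qquad\Def_{D_\rho}(f_j,\psi)\le\e\rho^3 .$$
Then there is $c\in\R$ such that
$$\int_{D_{\delta\rho/8}}|f_1-f_2-c|\le C(\delta,L)\,\e^{1/20}\rho^4 .$$
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and, by the Poincar\'e inequality, that $\e>0$ is small. Fix $Z\in C^1_c(D_{\delta/4};\R^2)$ with $\|Z\|_{C^1}\le1$. For a unit vector $e$, put
$$I(z,e)=\int_0^\infty Z(z+se)\cdot e\,ds .$$
For $0<\tau\le\delta/4$ define
$$\psi_\tau(z)=\sup_\Gamma\Big(\psi(w)-{\rm length}\,(\Gamma)+\tau\int_\Gamma Z\Big),$$
where $\Gamma$ runs over the curves in $\overline D_1$ going from $z$ to some $w\in\partial D_1$. Then $\psi_\tau$ is Lipschitz and $|\nabla\psi_\tau+\tau Z|\le1$ almost everywhere.

A curve which joins two boundary points and meets $D_{\delta/4}$ has length at least $2-\delta/2$, while the oscillation of $\psi$ on $\partial D_1$ is at most $2-\delta$. Therefore $\psi_\tau=\psi$ on $\partial D_1$, and~\eqref{parts} gives
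\begin{equation}\label{pert}
\tau\int Z\cdot V_{f_j}\le\e+4\int_{D_1}(\psi_\tau-\psi).
\end{equation}

Let $z$ be a point of differentiability of $\psi$. By convexity, $\psi$ grows with slope one along the half-line from $z$ in the direction $\nabla\psi(z)$. So $\psi_\tau(z)\ge\psi(z)-2\tau$, and a nearly optimal curve satisfies
$${\rm length}\,(\Gamma)\le|w-z|+C\tau,\qquad\psi(w)-\psi(z)\ge|w-z|-C\tau .$$
Let $e=(w-z)/|w-z|$. In arclength, the first inequality reads $\int|\Gamma'-e|^2\le C\tau$. Thus $\int_\Gamma Z\le I(z,e)+C\sqrt\tau$.

Now let $s=\sqrt\tau$ and $|z|<1-s$. The second inequality implies $\psi(z+se)-\psi(z)\ge s-C\tau$. Denote by $\bar\psi(z)$ the mean of $\psi$ over the disc of radius $2s$ centered at $z$. Since $\psi$ minus its tangent plane at $z$ is convex and nonnegative,
$$\psi(z+se)-\psi(z)-s\,e\cdot\nabla\psi(z)\le C(\bar\psi-\psi)(z).$$
It follows that $s\,|e-\nabla\psi(z)|^2\le C\tau+C(\bar\psi-\psi)(z)$. The measure $\Delta\psi$ has bounded mass on bounded sets, so $\int_{D_1}(\bar\psi-\psi)\le Cs^2=C\tau$. As $I$ is Lipschitz in $e$, we conclude that
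$$\int_{D_1}(\psi_\tau-\psi)\le\tau\int_{D_1}I(z,\nabla\psi(z))\,dz+C\tau^{5/4}.$$
The strip $1-s\le|z|<1$ contributes only $C\tau^{3/2}$ to the error here.

We insert this in~\eqref{pert}, use both $Z$ and $-Z$, and take $\tau=\e^{4/5}$. We obtain
$$\Big|\int Z\cdot(V_{f_1}-V_{f_2})\Big|\le C\e^{1/5}.$$
Hence the mollification of $f_1-f_2$ at a small scale $l$ has gradient at most $C\e^{1/5}l^{-3}$ in $D_{\delta/8}$. It differs from $f_1-f_2$ by at most $Cl$ in $L^1$. The choice $l=\e^{1/20}$ ends the proof.
\end{proof}

\subsection{Proof of (i).}\label{poly}
Let $\psi\in\K$. We write $\psi=\sup_j\ell_j$, where the $\ell_j$ are finitely or countably many supporting affine functions with distinct unit gradients $\theta_j$, and $\ell_1(0)=0$. For $k\ge2$ and $p\in[0,\infty)^k$, let
$$\psi^k=\max_{j\le k}\ell_j,\qquad\psi^{k,p}=\max_{j\le k}(\ell_j+p_j).$$
Since $\psi^k\ge(\ell_1+\ell_2)/2$, there are $\delta\in(0,1/4)$ and $L$, independent of $k$, such that
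\begin{equation}\label{nonflat}
\psi(z)\ge\psi^k(z)\ge-(1-4\delta)|z|-L .
\end{equation}

On the cell $\{\psi^{k,p}=\ell_j+p_j\}$ we set
$$V^{k,p}=4\,\theta_j\,\min_{l\ne j}\frac{(\ell_j+p_j)-(\ell_l+p_l)}{1-\theta_j\cdot\theta_l}.$$
This field is piecewise affine and vanishes on the boundaries of the cells. Its Lipschitz constant is bounded independently of $p$, and its divergence is $4$. So $V^{k,p}=V_{f^{k,p}}$ for a unique function with $f^{k,p}(0)=0$. This function has zero deficit with respect to $\psi^{k,p}$.

For every $j$, one of $l=1,2$ satisfies $|\theta_j-\theta_l|\ge|\theta_1-\theta_2|/2$. Therefore, uniformly in $k$,
\begin{equation}\label{lip}
|\nabla f^{k,0}(z)|\le C(1+|z|).
\end{equation}
A subsequence of $f^{k,0}$ converges to a locally Lipschitz function $f_\psi$, whose deficit with respect to $\psi$ is zero. Uniqueness follows from~\eqref{nonflat} and Lemma~\ref{stab}. In particular $f^{k,0}=f_{\psi^k}$, and the whole sequence converges.

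Finally, the horizontal field $-\ii\nabla\psi$ has norm one and zero divergence. Its mollifications in $z$ converge to the horizontal normal of the graph, almost everywhere with respect to the area. So it calibrates the epigraph, which is therefore a local minimizer.

\subsection{Proof of (ii).}
Let $Z$ be a horizontal field with $|Z|\le1$ and zero distributional divergence. By mollification, for every set $G$ of locally finite perimeter and every $\zeta\in C^1_c$ with $\zeta\ge0$,
\begin{equation}\label{cal}
-\int_GZ\cdot\gra\zeta\le\int\zeta\,d|\gra\chi_G| .
\end{equation}
We say that $Z$ calibrates $G$ if equality always holds. This property is stable under $L^1_{\rm loc}$ limits of $G$, and under averages and weak$^*$ limits of $Z$.

Let $E_s$ be the vertical translate of $E$ by $s$, and let $U=\int_{-S}^S\chi_{E_s}\,ds$. The sets $E_s$ are nested minimizers. By the coarea formula, $U$ minimizes the horizontal total variation in a ball $\Omega$, under perturbations $v$ supported in a smaller concentric ball $\Omega'$. Let $v$ vary in the unit ball of $L^2(\Omega')$, and $Z$ among the horizontal fields in $C^1_c(\Omega)$ with $|Z|\le1$. The minimax theorem [S58] gives
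$$\sup_Z\,\inf_v\Big(-\int(U+v)\dive Z\Big)=|\gra U|(\Omega).$$
So there are fields $Z_k$ with $\dive Z_k\to0$ in $L^2(\Omega')$ and $\int Z_k\cdot\gra U\to|\gra U|(\Omega)$. A weak$^*$ limit of them gives equality in~\eqref{cal}, with $U$ in place of $\chi_G$, inside $\Omega'$. It therefore calibrates $E_s$ there for almost all $|s|\le S$, and then for all of them.

We let $\Omega'$ exhaust $\He$, average the vertical translates of the resulting field over $|s|\le S/2$, and let $S\to\infty$. We obtain a field independent of $t$ which calibrates all the sets $E_s$. It has the form $-\ii\nabla\psi$, with $\psi$ $1$-Lipschitz and $\psi(0)=0$.

If $\psi$ is affine, the horizontal normal of $E$ is constant, and $E$ is a vertical half-space [FSSC01]. Suppose then that $\psi$ is not affine. The union and the intersection of the sets $E_s$ are calibrated vertical cylinders. Their bases minimize the perimeter in $\R^2$, so each is empty, or the plane, or a half-plane. In the last case $\psi$ has slope one along a whole line, which forces a $1$-Lipschitz function to be affine. Hence the union is $\He$ and the intersection is empty. By the density estimates for perimeter minimizers, $\partial E_s$ leaves every compact set as $s\to\pm\infty$. Thus $E$ is the epigraph of a locally bounded function $f$.

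Integrating $\gra\chi_E$ in $t$, we see that $f\in BV_{\rm loc}$ and that $|V_f|$ is at most the projection of the perimeter measure. Equality in~\eqref{cal} then gives
$$\int\zeta\,d|V_f|\le-\int\psi\,\nabla\zeta\cdot dV_f-4\int\psi\zeta\qquad\mbox{for } 0\le\zeta\in C^1_c(\R^2).$$
By~\eqref{pair}, the deficits of the mollifications of $f$ tend to zero on every disc. By Lemma~\ref{lax}(a), each point $z$ is the origin of a half-line, with direction $\theta$, along which $\psi$ has slope one. Then, for all $z'$,
$$\psi(z')\ge\lim_{s\to\infty}\big(\psi(z)+s-|z+s\theta-z'|\big)=\psi(z)+\theta\cdot(z'-z).$$
So $\psi\in\K$, and Lemma~\ref{stab} shows that $f-f_\psi$ is constant.\qed

\section{Potentials of increasing minimizers}\label{sec:pot}

\subsection{Good scales.}
We say that $u$ is \emph{increasing} in $\Cyl_R$, with $R\le\infty$, if it is a minimizer there, $u_t>0$, and $u\to\pm1$ as $t\to\pm\infty$. Its \emph{band} is the set $\{|u|\le3/4\}$. For $r<R$, let $H(r)$ be the oscillation of $t$ on the part of the band above $\overline D_r$. A scale $\rho<R/4$ is \emph{$M$-good} if
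$$H(4\rho)\le M\rho^2 .$$

Let $\Phi(s)=\frac2\sigma\int_{-1}^s(1-\tau^2)\,d\tau$. Then $\Phi(1)=1$ and
\begin{equation}\label{MM}
\sigma|\gra\Phi(u)|\le|\gra u|^2+F(u).
\end{equation}
Fix also a smooth nondecreasing function $\Phi_0$ which vanishes on $[-1,-1/2]$ and satisfies $\Phi_0(s)+\Phi_0(-s)=1$. The \emph{height} of $u$ is the function
$$f(z)=\int_\R t\,\partial_t\Phi_0(u(z,t))\,dt=\int_\R\chi_{\{t>0\}}-\Phi_0(u(z,t))\,dt .$$
Its graph lies in the band, and
\begin{equation}\label{Vf}
V_f=\ii\int_\R\gra\Phi_0(u)\,dt .
\end{equation}

Our competitors will have the form $v=\tanh\big((t-g(z))/\omega(z)\big)$, with $\omega>0$ and $\omega\ge|V_g|$. If $s=(t-g)/\omega$, then $|\gra s|\le1+|s||\nabla\omega|/\omega$. Since $\int{\rm sech}^4=\sigma/2$, this gives
\begin{equation}\label{profile}
\int_\R|\gra v|^2+F(v)\,dt\le\sigma\omega+C|\nabla\omega|+C\frac{|\nabla\omega|^2}\omega .
\end{equation}

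\begin{prop}\label{potential}
For each $M\ge1$ there are $C_M\ge1$ and $r_M$ with the following property. Let $u$ be increasing, with height $f$, and let $\rho\ge r_M$ be $M$-good. Then $\int_{D_\rho}|V_f|\le C_M\rho^3$, and there is a $1$-Lipschitz function $\psi$ on $\overline D_\rho$ with
\begin{equation}\label{potdef}
\psi(0)=0,\qquad\Def_{D_\rho}(f,\psi)\le C_M\,\rho^{3-12\kappa}.
\end{equation}
\end{prop}

A $1$-Lipschitz function satisfying~\eqref{potdef} will be called a \emph{potential at scale $\rho$}.

\begin{proof}
Here the constants depend on $M$, and $3-12\kappa=14/5$. After a vertical translation, the band above $D_{4\rho}$ lies in $\{|t|\le M\rho^2\}$. By (F3), the quantities $1-|u|$ and $|\gra u|$ are $O(e^{-c\rho})$ in $\Cyl_{3\rho}\cap\{|t|\ge2M\rho^2\}$. Put $T=\rho^3$ and
$$\E(z)=\int_{-T}^T|\gra u|^2+F(u)\,dt,\qquad\bar f(z)=\int_{-T}^T\chi_{\{t>0\}}-\Phi(u)\,dt .$$
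By (F1), $\int_{D_{3\rho}}\E\le C\rho^3$. Since $\Phi_0'\le C\Phi'$, the bound on $V_f$ follows from~\eqref{MM} and~\eqref{Vf}. Moreover, in $D_{3\rho}$ we have $|\bar f|\le C\rho^2$ and
\begin{equation}\label{barV}
V_{\bar f}=\ii\int_{-T}^T\gra\Phi(u)\,dt+O(e^{-c\rho}),\qquad\sigma|V_{\bar f}|\le\E+O(e^{-c\rho}).
\end{equation}

We claim that, for every $g\in\bar f+C^\infty_c(D_\rho)$,
\begin{equation}\label{almost}
\int_{D_\rho}\E\le\sigma\int_{D_\rho}|V_g|+C\rho^{14/5}.
\end{equation}
We may assume $\int_{D_{3\rho}}|V_g|\le C\rho^3$, and so $\int_{D_{3\rho}}|g|\le C\rho^4$. Let $\tilde g$ be the mollification of $g$ with a radial kernel, at scale $l=\rho^{4/5}$. Then $V_{\tilde g}$ is the mollification of $V_g$, and in $D_{2\rho}$
$$|\tilde g|\le C\rho^{12/5},\qquad|V_{\tilde g}|\le C\rho^{7/5},\qquad|\nabla V_{\tilde g}|\le C\rho^{3/5}.$$
Let $\omega=(|V_{\tilde g}|^2+l^2)^{1/2}$ and $v=\tanh((t-\tilde g)/\omega)$. By~\eqref{profile}, for $r\le2\rho$,
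\begin{equation}\label{venergy}
\F_{\Cyl_r}(v)\le\sigma\int_{D_{r+l}}|V_g|+C\rho^{14/5}.
\end{equation}
For $|t|\ge T/2$, the function $v$ is exponentially close to ${\rm sign}\,t$, and $\gra v$ is exponentially small.

Let $h(z)$ be the zero of $u(z,\cdot)$. We have $|u-{\rm sign}\,u|^2\le F(u)$ and $|\Phi(u)-\chi_{\{u>0\}}|\le CF(u)$. The latter inequality gives $|h-\bar f|\le C\E$, and then
$$\int_{-T}^T|u-v|^2\,dt\le C\big(\E+\omega+|\bar f-\tilde g|\big).$$
On the annulus $\{6\rho/5<|z|<9\rho/5\}$, the function $\tilde g$ is the mollification of $\bar f$. So the integral of the right hand side over this annulus is at most $Cl\rho^3$. By averaging, we find $r\in(4\rho/3,5\rho/3)$ such that each of the following is at most $C\rho^{14/5}$:
\begin{itemize}
\item the integral of $|u-v|^2$, and the energies of $u$ and $v$, over the shell $(D_{r+1}\setminus D_r)\times(-T,T)$;
\item the integral of $|V_g|$ over $D_{r+l}\setminus D_r$.
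\end{itemize}

We compare $u$ with $u+\eta(z)\chi(t)(v-u)$. Here $\eta$ is a cut-off between $D_r$ and $D_{r+1}$, while $\chi$ equals $1$ on $[-T/2,T/2]$ and is supported in $(-T,T)$. As $\sqrt F$ is Lipschitz on $[-1,1]$, the energy of this competitor in the shell is at most $C\rho^{14/5}$. Its energy in $\Cyl_{r+1}\cap\{T/2\le|t|\le T\}$ is exponentially small. By minimality and~\eqref{venergy},
$$\int_{D_r}\E\le\sigma\int_{D_r}|V_g|+C\rho^{14/5}.$$
Since $g=\bar f$ outside $D_\rho$, the inequality in~\eqref{barV} now gives~\eqref{almost}.

By the Hahn--Banach theorem in $L^1(D_\rho;\R^2)$, the infimum of $\int_{D_\rho}|V_g|$ equals $\int_{D_\rho}V_{\bar f}\cdot W$ for some field $W$ with $|W|\le1$ which annihilates $\ii\nabla C^\infty_c(D_\rho)$. Such a field is the gradient of a $1$-Lipschitz function $\psi$, and we take $\psi(0)=0$. From~\eqref{MM}, \eqref{barV} and~\eqref{almost},
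\begin{equation}\label{excess}
\int_{D_\rho\times(-T,T)}|\gra\Phi(u)|-\nabla\psi\cdot\ii\gra\Phi(u)\le C\rho^{14/5}.
\end{equation}
The integrand is nonnegative and $0\le\Phi_0'\le C\Phi'$. So the same bound holds with $\Phi_0$ in place of $\Phi$, and~\eqref{Vf} yields~\eqref{potdef}.
\end{proof}

\subsection{From integral bounds to pointwise bounds.}

\begin{lemma}\label{sup}
Let $u$ be increasing in $\Cyl_{2\rho}$, with height $f$. Let $\e\le1/4$ and $\e\rho\ge r_0$. Suppose that $|\nabla g|\le L\rho$ in $D_{2\rho}$ and
$$\int_{D_{2\rho}}|f-g|\le L\e^3\rho^4 .$$
Then $|t-g(z)|\le C(L)\,\e\rho^2$ on the band above $\overline D_\rho$.
\end{lemma}

\begin{proof}
Let $(z,t)$ be a point of this band with $d=t-g(z)>0$, the other case being symmetric. Put $r=\e\rho$. By (F2), the projection of $\BB_r(z,t)\cap\{u\le-3/4\}$ on the $z$-plane has area at least $cr^2$. On this projection $f\ge t-3\rho r$, by monotonicity, and $g\le g(z)+L\rho r$. Hence
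$$cr^2\big(d-(L+3)\rho r\big)\le L\e^3\rho^4 .\qedhere$$
\end{proof}

We call a potential $\psi$ at scale $\rho$ \emph{$\delta$-bent} if
$$\psi\ge-(1-\delta)\rho/4\qquad\mbox{on }\partial D_{\rho/4}.$$

\begin{cor}\label{inward}
Let $\delta\in(0,1)$ and $K=64/\delta$. There is $M(\delta)\ge1$ with the following property. Suppose that $u$ is increasing in $\Cyl_\rho$ and has a $\delta$-bent potential at scale $\rho$. If $\rho$ is large enough, in terms of $\delta$ and of the constant in~\eqref{potdef}, then
$$H(4\rho/K)<M(\delta)\,(\rho/K)^2 .$$
\end{cor}

\begin{proof}
For large $\rho$ the deficit is at most $(\rho/4)^3$. Lemma~\ref{lax}(c) gives $\int_{D_{\delta\rho/8}}|V_f|\le C\rho^3$, with an absolute constant. We then use the Poincar\'e inequality, and Lemma~\ref{sup} with $g$ constant and $\e=1/4$.
\end{proof}

The point is that $M(\delta)$ does not depend on the constant in~\eqref{potdef}. This allows us to iterate.

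\subsection{Transport rays across the scales.}
From now on we fix $M$ and $K\ge64$, and we put $\rho_m=K^m\rho_0$, with $\rho_0$ large. In this subsection the constants depend only on $M$ and $K$. Let $\psi_m$ be potentials at the scales $\rho_m$ for one function $f$, with $m$ running over an interval of integers. Lemma~\ref{lax}(b), applied to consecutive scales, gives
\begin{equation}\label{consist}
|\psi_m-\psi_n|\le C\rho_m^{1-2\kappa}\quad\mbox{in }\overline D_{\rho_n/2},\qquad n\le m .
\end{equation}
The same bound holds for two potentials at one scale.

\begin{lemma}\label{rays}
Let $w\in\overline D_{\rho_n/4}$. For $m\ge n$ there are points $w_m\in\partial D_{\rho_m/2}$ such that
\begin{equation}\label{tight}
\psi_m(w_m)-\psi_m(w)\ge|w_m-w|-C\rho_m^{1-2\kappa},
\end{equation}
and the unit vectors $e_m=(w_m-w)/|w_m-w|$ satisfy $|e_{m+1}-e_m|\le C\rho_m^{-\kappa}$.

If $\psi_m$ is defined for all $m\ge n$ and $\theta=\lim e_m$, then
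\begin{equation}\label{subgrad}
\psi_m(z)\ge\psi_m(w)+\theta\cdot(z-w)-C\rho_m^{1-\kappa}\qquad\mbox{for }z\in\overline D_{\rho_m/2},\ m\ge n .
\end{equation}
\end{lemma}

\begin{proof}
Set $w_{n-1}=w$. We obtain $w_m$ by applying Lemma~\ref{lax}(a) to $\psi_m$, in the disc $D_{\rho_m/2}$, at the point $w_{m-1}$. By~\eqref{consist}, summing a geometric series,
$$\psi_m(w_m)-\psi_m(w)\ge\sum_{q=n}^m|w_q-w_{q-1}|-C\rho_m^{1-2\kappa}.$$
This proves~\eqref{tight}. As $\psi_{m+1}$ is $1$-Lipschitz, it also proves
$$|w_m-w|+|w_{m+1}-w_m|-|w_{m+1}-w|\le C\rho_m^{1-2\kappa}.$$
The three lengths are comparable to $\rho_m$. So the directions of the three sides differ by at most $C\rho_m^{-\kappa}$.

Let now $z\in\overline D_{\rho_m/2}$ and $q>m$. By~\eqref{tight},
\begin{align*}
\psi_q(z)-\psi_q(w)&\ge|w_q-w|-|w_q-z|-C\rho_q^{1-2\kappa}\\
&\ge e_q\cdot(z-w)-C\rho_m^2/\rho_q-C\rho_q^{1-2\kappa}.
\end{align*}
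We choose $\rho_q$ comparable to $\rho_m^{1+\kappa}$. Since $(1+\kappa)(1-2\kappa)<1-\kappa$ and $|e_q-\theta|\le C\rho_m^{-\kappa}$, formula~\eqref{subgrad} follows from~\eqref{consist}.
\end{proof}

\subsection{From potentials to interfaces.}

\begin{prop}\label{close}
Let $\psi\in\K$ satisfy
$$\psi(z)\ge-(1-4\delta)|z|-L,\qquad|\nabla f_\psi(z)|\le L(1+|z|).$$
Let $u$ be increasing, with height $f$. Suppose that $\rho_0,\dots,\rho_N$ are $M$-good, and that there are potentials with $|\psi_m-\psi|\le L\rho_m^{1-\kappa}$ in $D_{\rho_m/4}$ for $m\le N$. If $\rho_0$ is large in terms of $\delta$, $L$, $M$, then
$$|t-f(0)-f_\psi(z)|\le C(1+|z|)^{2-\gamma}$$
on the band above $D_{\delta\rho_N/128}$. The constant depends only on $\delta$, $L$, $M$, $K$ and $\rho_0$.
\end{prop}

\begin{proof}
We apply~\eqref{pair} to $\psi_m-\psi$, with a cut-off between $D_{\rho_m/8}$ and $D_{\rho_m/4}$. Using the bound on $V_f$ in Proposition~\ref{potential}, we get
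$$\Def_{D_{\rho_m/8}}(f,\psi)\le C\rho_m^{3-\kappa}.$$
By Lemma~\ref{stab}, there is a constant $c_m$ with
$$\int_{D_{\delta\rho_m/64}}|f-f_\psi-c_m|\le C\rho_m^{4-\kappa/20}.$$
Since $\kappa/20=3\gamma$, Lemma~\ref{sup} gives $|t-f_\psi(z)-c_m|\le C\rho_m^{2-\gamma}$ on the band above $D_{\delta\rho_m/128}$. At the point $(0,f(0))$, this says that $|f(0)-c_m|\le C\rho_m^{2-\gamma}$. Given $z$, it remains to choose the least $m$ with $|z|<\delta\rho_m/128$.
\end{proof}

\section{Proof of Theorem~\ref{exist}}\label{sec:exist}

By Theorem~\ref{graphs}, it is enough to consider the graph $f_\psi$, with $\psi\in\K$. We use the notation of~\S\ref{poly}. The constants are chosen in the following order. First, $\delta$ and $L$ come from~\eqref{nonflat}. Then $K=64/\delta$ and $M=M(\delta)$. Next we fix a large constant $C_*$, depending on $M$ and $K$, and we put
$$b_m=C_*\rho_m^{1-\kappa}.$$
Then we fix a large $\rho_0$. None of these depends on $k$. Finally, given $k$, we take $N$ large in terms of $k$, and we put $R=\rho_{N+1}$.

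\subsection{A simplex of Dirichlet problems.}
Let
$$\Sigma=\Big\{\lambda\in[0,1]^k\,:\,\sum_j\lambda_j=1\Big\}.$$
For $\lambda\in\Sigma$ we put $p=\rho_N\lambda$ and
$$\phi^\lambda=\psi^{k,p}-\psi^{k,p}(0),\qquad\omega=\big(|V^{k,p}|^2+R\big)^{1/2},\qquad v^\lambda=\tanh\frac{t-f^{k,p}}\omega .$$
Since $|\nabla\omega|\le C_k$, formula~\eqref{profile} gives
\begin{equation}\label{top}
\F_{\Cyl_R}(v^\lambda)\le\sigma\int_{D_R}|V^{k,p}|+C_kR^{5/2}.
\end{equation}
Let $S_0$ be the completion of $C^\infty_c(\Cyl_R)$ for the norm $\|\gra v\|_{L^2}$. Integrating along the integral lines of $X$, we see that $\|v\|_{L^2}\le2R\|\gra v\|_{L^2}$ in $S_0$.

\begin{lemma}\label{dirichlet}
The functional $\F_{\Cyl_R}$ has a unique minimizer $u^\lambda$ in $v^\lambda+S_0$. It is increasing in $\Cyl_R$, and it depends continuously on $\lambda$ in $C^\infty_{\rm loc}(\Cyl_R)$.
\end{lemma}

\begin{proof}
Minimizers exist by the direct method, and take values in $[-1,1]$ by truncation. Let $u$ and $u'$ be two of them, and put $u'_s(z,t)=u'(z,t+s)$, with $s>0$. The boundary datum of $u'_s$ is strictly larger than that of $u$. So $\min\{u,u'_s\}$ and $\max\{u,u'_s\}$ are admissible for the two respective problems. Their energies add up to $\F(u)+\F(u'_s)$, hence both are minimizers. By the strong maximum principle, $\min\{u,u'_s\}$ is identically equal to $u$ or to $u'_s$. The boundary values exclude the second case. Thus $u\le u'_s$ for all $s>0$, which proves uniqueness and $u_t\ge0$.

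Since $u-v^\lambda\in L^2$, the limits of $u$ as $t\to\pm\infty$ are $\pm1$. Then $u_t>0$, by the strong maximum principle.

If $\lambda'\to\lambda$, then $v^{\lambda'}-v^\lambda$ tends to zero in $L^2(\Cyl_R)$ together with its horizontal gradient. So the minimal energy is continuous in $\lambda$, and every weak limit of $u^{\lambda'}$ is the minimizer $u^\lambda$. Interior estimates upgrade the convergence.
\end{proof}

We extend $u^\lambda$ by $v^\lambda$ outside $\Cyl_R$. The extension is monotone in $t$, and has finite energy on every cylinder. Its height $f$ belongs to $W^{1,1}_{\rm loc}(\R^2)$, satisfies~\eqref{Vf}, and equals $f^{k,p}$ outside $D_R$. The same holds for the height defined with $\Phi$ instead of $\Phi_0$. Consequently,
$$\int_{\Cyl_R}\nabla\phi^\lambda\cdot\ii\gra\Phi(u^\lambda)=\int_{D_R}\nabla\phi^\lambda\cdot V^{k,p}=\int_{D_R}|V^{k,p}| .$$
We combine this with~\eqref{MM} and~\eqref{top}, and we argue as we did after~\eqref{excess}. We find that the deficit of $f$ with respect to $\phi^\lambda$, over the whole plane, is at most $C_kR^{5/2}$. This is less than $R^{14/5}$ when $N$ is large. Therefore
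\begin{equation}\label{outer}
\psi_m:=\phi^\lambda\mbox{ is a potential at scale $\rho_m$, for every }m\ge N+1 .
\end{equation}
Moreover, $\phi^\lambda\ge\psi^k-\rho_N$ and $\rho_N=\delta R/64$. By~\eqref{nonflat}, the potential $\psi_{N+1}$ is $\delta$-bent. By Corollary~\ref{inward}, the scale $\rho_N$ is $M$-good for every $\lambda$.

\subsection{A covering of the simplex.}
For $j=1,\dots,k$, let $A_j$ be the set of the $\lambda\in\Sigma$ for which there are an index $J\in\{0,\dots,N\}$, a real number $d$, and potentials $\psi_J,\dots,\psi_N$ of $u^\lambda$, such that:
\begin{itemize}
\item[(A)] the scales $\rho_J,\dots,\rho_N$ are $M$-good, and either $J=0$ or
$$H(4\rho_{J-1})\ge M\rho_{J-1}^2;$$
\item[(B)] for $J\le m\le N$,
$$\ell_j+d-b_m\le\psi_m\le\psi^k+d+b_m\qquad\mbox{in }\overline D_{\rho_m/4}.$$
\end{itemize}
Evaluating (B) at $z=0$, we get
\begin{equation}\label{dbound}
-b_J\le d\le b_J-\ell_j(0).
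\end{equation}
By Lemma~\ref{dirichlet} and the implicit function theorem, $H(r)$ and $f$ depend continuously on $\lambda$ inside $D_R$. The deficit is lower semicontinuous, and $1$-Lipschitz functions form a compact family. So each $A_j$ is closed.

\begin{lemma}\label{cover}
Every $\lambda\in\Sigma$ belongs to some $A_j$ with $\lambda_j>0$.
\end{lemma}

\begin{proof}
Let $J\ge0$ be the least index such that $\rho_J,\dots,\rho_N$ are $M$-good. Then (A) holds. We choose potentials $\psi_J,\dots,\psi_N$ by Proposition~\ref{potential}, and we complete the sequence by~\eqref{outer}. Put
$$d=\max_{J\le m\le N}\ \max_{\overline D_{\rho_m/4}}\big(\psi_m-\psi^k-b_m\big).$$
The upper bound in (B) holds by definition.

Let the maximum be attained at the index $n$ and at the point $w$, and let $\theta$ be the unit vector given by Lemma~\ref{rays}. We use~\eqref{subgrad} at $z=\rho_m\theta/4$ and let $m\to\infty$. As $\psi_m=\phi^\lambda$ for large $m$, we get $\max_{j\le k}\theta_j\cdot\theta\ge1$. So $\theta=\theta_j$ for some $j\le k$.

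We have
$$\psi_n(w)=\psi^k(w)+d+b_n\ge\ell_j(w)+d+b_n .$$
Hence~\eqref{subgrad} and~\eqref{consist} give, in $\overline D_{\rho_m/4}$,
\begin{equation}\label{lower}
\psi_m\ge\ell_j+d+b_n-C\max\{\rho_m,\rho_n\}^{1-\kappa}\qquad\mbox{for all }m\ge J,
\end{equation}
with $C$ depending only on $M$ and $K$. If $C_*\ge C$, this implies the lower bound in (B), both for $m\ge n$ and for $m<n$. Thus $\lambda\in A_j$.

Suppose that $\lambda_j=0$, and let $z=R\theta_j/4$. By~\eqref{lower} with $m=N+1$, and since $d\ge-b_N$,
$$\phi^\lambda(z)\ge R/4-C_kR^{1-\kappa}.$$
On the other hand, let $\bar p=\max_lp_l$, so that $\bar p\ge R/(kK)$. The directions $\theta_l$ are distinct and $\ell_l(0)\le0$. Hence, for some $c_k>0$,
$$\psi^{k,p}(z)\le R/4+\max\{0,\bar p-c_kR\},\qquad\psi^{k,p}(0)\ge\bar p-C_k .$$
It follows that $\phi^\lambda(z)\le R/4-\min\{\bar p,c_kR\}+C_k$. This is a contradiction when $N$ is large.
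\end{proof}

\subsection{Choice of the datum and passage to the limit.}
The lemma of [KKM29] states that closed subsets $A_1,\dots,A_k$ of $\Sigma$ with the property in Lemma~\ref{cover} have a common point $\lambda$. For this $\lambda$, let $J_j$, $d_j$ and $\psi^{(j)}_m$ be the objects attached to $A_j$. Put $J=\max_jJ_j$.

By~\eqref{dbound}, $d_j\ge-b_J$ for every $j$. If $C_*$ is large, two potentials at scale $\rho_m$ differ by at most $b_m$ in $\overline D_{\rho_m/4}$. So the lower bounds in (B), taken for all $j$, give
\begin{equation}\label{all}
\psi^{(1)}_m\ge\psi^k-3b_m\qquad\mbox{in }\overline D_{\rho_m/4},\quad J\le m\le N .
\end{equation}
By~\eqref{nonflat}, the potential $\psi^{(1)}_J$ is $\delta$-bent, provided that $\rho_0$ is large. If $J>0$, Corollary~\ref{inward} gives $H(4\rho_{J-1})<M\rho_{J-1}^2$. This contradicts (A) for an index $j$ with $J_j=J$. Hence $J=0$.

Since $\ell_1(0)=0$, formula~\eqref{dbound} gives $d_1\le b_0$. From (B) and~\eqref{all}, we conclude that all the scales $\rho_0,\dots,\rho_N$ are $M$-good, and that
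$$|\psi^{(1)}_m-\psi^k|\le3b_m\qquad\mbox{in }D_{\rho_m/4},\quad0\le m\le N .$$
We apply Proposition~\ref{close} to $\psi^k$. By~\eqref{nonflat} and~\eqref{lip}, its constants do not depend on $k$ or $N$. After a vertical translation, the band of $u^\lambda$ above $D_{\delta\rho_N/128}$ is contained in
$$\big\{|t-f_{\psi^k}(z)|\le C(1+|z|)^{2-\gamma}\big\}.$$

We now let $k$ increase, through all the available indices if there are infinitely many and up to the last one otherwise, and we let $N\to\infty$ fast enough. A subsequence of the minimizers converges in $C^\infty_{\rm loc}$ to an entire minimizer $u$ with $u_t\ge0$. Since $f_{\psi^k}\to f_\psi$, the function $u$ satisfies the inequalities of Definition~\ref{shadow} for $f_\psi$. In particular $u_t\not\equiv0$, so $u_t>0$ by the strong maximum principle.\qed

\section{Proof of Theorem~\ref{converse}}\label{sec:converse}

\subsection{Monotonicity in the vertical direction.}
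The next lemma follows the familiar scheme for stable solutions in the plane (see [GG98], and [FV09] for stability in $\He$). The cut-off is made through contact vector fields, whose use as variations is studied in [G18].

\begin{lemma}\label{mono}
If $u$ is an entire minimizer, then $u_t$ is either identically zero or never zero.
\end{lemma}

\begin{proof}
The form
$$Q(\varphi)=\int|\gra\varphi|^2+\tfrac12F''(u)\varphi^2$$
is nonnegative on $C^\infty_c(\He)$. Exhausting $\He$ by bounded domains and using the Harnack inequality, we obtain a positive solution $v$ of $2\lap v=F''(u)v$. Then $Q(\varphi)=\int v^2|\gra(\varphi/v)|^2$.

Let $\eta(z,t)=\eta_0(z/r,t/r^2)$, where $\eta_0\in C^\infty_c(\BB_2(0))$ equals $1$ in $\BB_1(0)$, and let
$$W=\eta\,\partial_t+\tfrac14\big((X\eta)\,Y-(Y\eta)\,X\big).$$
The brackets $[W,X]$ and $[W,Y]$ are horizontal, so the flow $\Psi_s$ of $W$ preserves the horizontal planes. Its horizontal differential $G_s$, written in the frame $X,Y$, solves $G_s'=(B\circ\Psi_s)\,G_s$. Here the entries of the matrix $B$ are multiples of second horizontal derivatives of $\eta$. The Jacobian of $\Psi_s$ is $(\det G_s)^2$. Thus
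$$\F_{\BB_{2r}(0)}(u\circ\Psi_{-s})=\int_{\BB_{2r}(0)}\big(|G_s^{-T}\gra u|^2+F(u)\big)(\det G_s)^2 .$$
As $u$ is a critical point, the second derivative of the left hand side at $s=0$ is $2Q(Wu)$. By scaling, $|B|^2+|WB|\le Cr^{-4}$. So (F1) gives $Q(Wu)\le C/r$.

Since $Wu=u_t$ in $\BB_r(0)$, letting $r\to\infty$ shows that $u_t/v$ is constant.
\end{proof}

Let $u$ be as in Theorem~\ref{converse}, and let $E$ be a blow-down which is not a vertical half-space, taken along a sequence $r_k$. By Lemma~\ref{mono}, we may assume that $u_t\ge0$. By (F4) and Theorem~\ref{graphs}, the set $E$ is the epigraph of $f_\phi$ for some $\phi\in\K$. In particular $u_t>0$.

By (F4) and monotonicity, on any given disc we have $\pm u\ge3/4$ when $\pm t$ is large. By (F3), $u\to\pm1$ as $t\to\pm\infty$. So $u$ is increasing in $\He$. Its rescaled heights $f(r_kz)/r_k^2$ converge locally uniformly to $f_\phi$.

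\begin{lemma}\label{outward}
Given $M$ and $K$, there is $M'\ge M$ such that, whenever $\rho$ is large enough and $M$-good, the scales $K\rho$ and $K^2\rho$ are $M'$-good.
\end{lemma}

\begin{proof}
Otherwise there are $M$-good scales $s_k\to\infty$ with $H(4K^2s_k)/s_k^2\to\infty$. A blow-down along these scales contains $D_4\times(M,\infty)$ and misses $D_4\times(-\infty,-M)$. It is not a vertical half-space, so by Theorem~\ref{graphs} it is the epigraph of a continuous function. Then (F4) and monotonicity give $H(4K^2s_k)=O(s_k^2)$ along a subsequence, a contradiction.
\end{proof}

\subsection{All the large scales are good.}
Let $z'$ and $z''$ be points of differentiability of $\phi$ with different gradients, and put $a=|\nabla\phi(z')-\nabla\phi(z'')|$. Multiplying $r_k$ by a constant, we may assume that $z',z''\in D_{1/8}$. Choose $\delta>0$ so small that, for unit vectors $e'$, $e''$, $e$,
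\begin{equation}\label{angle}
|e'-e''|\ge a/2\quad\Longrightarrow\quad\min\{|2e'-e|,\,|2e''-e|\}\le3-8\delta .
\end{equation}
Let $K=64/\delta$. Take $M\ge M(\delta)$ such that $r_k$ is $M$-good for all large $k$, and let $M'$ be given by Lemma~\ref{outward}. In this section, potentials are defined with the constant $C_{M'}$.

We take $\rho_0=r_k$, with $k$ large. By the lower semicontinuity of the deficit and Lemma~\ref{lax}(b), the rescaled potentials $\psi_0(\rho_0z)/\rho_0$ converge uniformly to $\phi$ in $\overline D_{1/2}$ as $k\to\infty$. We apply Lemma~\ref{rays} with $n=0$ at the two points $w'=\rho_0z'$ and $w''=\rho_0z''$. By~\eqref{tight}, any limit of the direction $e'_0$ is the direction of a segment from $z'$ along which $\phi$ has slope one. So $e'_0\to\nabla\phi(z')$, and similarly $e''_0\to\nabla\phi(z'')$. Hence, if $k$ is large,
\begin{equation}\label{apart}
|e'_m-e''_m|\ge a/2
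\end{equation}
as long as the potentials $\psi_0,\dots,\psi_m$ are defined. We fix such a $k$.

We claim that these potentials are $\delta$-bent for $m\ge1$. Let $z=\rho_me/4$, with $|e|=1$. By~\eqref{angle} and~\eqref{apart}, one of the two points, call it $w$, satisfies
$$|\rho_me_m/2-z|\le(3-8\delta)\rho_m/4 .$$
Also $|w_m-\rho_me_m/2|\le2|w|$. Then~\eqref{tight} gives
\begin{align*}
\psi_m(z)&\ge\psi_m(w)+|w_m-w|-|w_m-z|-C\rho_m^{1-2\kappa}\\
&\ge-(1-8\delta)\rho_m/4-4|w|-C\rho_m^{1-2\kappa}.
\end{align*}
Since $4|w|\le\rho_m/(2K)$ and $\rho_0$ is large, the claim follows.

Suppose now that $\rho_0,\dots,\rho_n$ are $M$-good. By Lemma~\ref{outward}, the scales $\rho_{n+1}$ and $\rho_{n+2}$ are $M'$-good, so there are potentials up to $\psi_{n+2}$. The last one is $\delta$-bent. By Corollary~\ref{inward}, the scale $\rho_{n+1}$ is $M$-good. By induction, all the scales $\rho_m$ are $M$-good.

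\subsection{The limit potential.}
For $n\ge0$ and $w\in\overline D_{\rho_n/4}$, let $\theta_{n,w}$ be the unit vector in~\eqref{subgrad}. For a large constant $C_*$, we define
$$\psi(z)=\sup_{n,w}\Big(\psi_n(w)+\theta_{n,w}\cdot(z-w)-C_*\rho_n^{1-\kappa}\Big).$$
Let $z\in D_{\rho_m/4}$. The choice $n=m$, $w=z$ gives $\psi(z)\ge\psi_m(z)-C_*\rho_m^{1-\kappa}$.

For the opposite bound we use~\eqref{consist} and~\eqref{subgrad}. At scale $\rho_m$, they show that the terms with $n\le m$ are at most $\psi_m(z)+C\rho_m^{1-\kappa}$. At scale $\rho_n$, they show that the terms with $n>m$ are at most $\psi_m(z)$, provided that $C_*$ is large. Thus
$$|\psi-\psi_m|\le C\rho_m^{1-\kappa}\qquad\mbox{in }D_{\rho_m/4},\quad\mbox{for all }m .$$

The function $\psi$ is a finite supremum of affine functions with unit gradients. So it is convex, and it has a unit subgradient at each point. By~\eqref{apart}, two of these affine functions have different gradients, so $\psi$ is not affine. Subtracting a constant, we get $\psi\in\K$.

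By~\eqref{nonflat} and~\eqref{lip}, Proposition~\ref{close} applies, possibly with a smaller $\delta$ and after discarding finitely many scales. Since $N$ is arbitrary there, $u$ shadows $f_\psi$.\qed

\section{Proof of Theorem~\ref{blow}}\label{sec:blow}

Let $\Lambda$ be a closed subset of the circle with at least two points. Its support function
$$h_\Lambda(z)=\max_{\theta\in\Lambda}\theta\cdot z$$
belongs to $\K$. We first check that
\begin{equation}\label{ident}
f_{h_\Lambda}=f^\Lambda .
\end{equation}
The function $f^\Lambda$ is locally Lipschitz. Almost everywhere on the cone over $\Lambda$ we have $V_{f^\Lambda}=2z$ and $\nabla h_\Lambda=z/|z|$. In a complementary sector, we may take $\beta=0$ after a rotation. Then~\eqref{cone} reads $f^\Lambda=-2xy+2y|y|\cot a$. For $\pm y>0$ we get
$$V_{f^\Lambda}=\frac{4|y|}{\sin a}\,e^{\pm\ii a},\qquad\nabla h_\Lambda=e^{\pm\ii a}.$$
So~\eqref{ident} follows from Theorem~\ref{graphs}(i). Since $V_{f^\Lambda}\ne0$ almost everywhere, $f^\Lambda$ determines $h_\Lambda$, and therefore $\Lambda$.

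Let now $\psi\in\K$, and let $\Lambda$ be the closure of the set of the vectors $\theta_j$ of~\S\ref{poly}. As $r\to\infty$, the functions $\psi(rz)/r$ converge locally uniformly to $h_\Lambda$. By~\eqref{lip}, the functions $f_\psi(rz)/r^2$ are locally equi-Lipschitz. Each of their limits vanishes at $0$ and has zero deficit with respect to $h_\Lambda$. By~\eqref{ident}, it equals $f^\Lambda$.

If $u$ shadows $f_\psi+c$, it follows from Definition~\ref{shadow} and (F3) that $u(rz,r^2t)$ converges to ${\rm sign}\,(t-f^\Lambda(z))$, locally uniformly outside the graph of $f^\Lambda$. The first claim of the theorem is then a consequence of Theorems~\ref{converse} and~\ref{graphs}. The second one follows by applying Theorem~\ref{exist} to $f^\Lambda$.\qed

\bigskip

{\footnotesize

\section*{References}

\begin{itemize}

\item[{[BL03]}] Birindelli, I.; Lanconelli, E. -- {\em A negative answer to a one-dimensional symmetry problem in the Heisenberg group}, Calc. Var. Partial Differ. Equ. 18 (2003), 357--372.

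\item[{[BP01]}] Birindelli, I.; Prajapat, J. -- {\em One dimensional symmetry in the Heisenberg group}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 269--284.

\item[{[BV06]}] Birindelli, I.; Valdinoci, E. -- {\em The Ginzburg-Landau equation in the Heisenberg group}, arXiv:math/0601248; Commun. Contemp. Math. 10 (2008), 671--719. Statement numbers refer to the arXiv version.

\item[{[B69]}] Bony, J.-M. -- {\em Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\item[{[CHY07]}] Cheng, J.-H.; Hwang, J.-F.; Yang, P. -- {\em Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann. 337 (2007), 253--293.

\item[{[CT90]}] Choi, H. I.; Treibergs, A. -- {\em Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space}, J. Differential Geom. 32 (1990), 775--817.

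\item[{[DKW11]}] del Pino, M.; Kowalczyk, M.; Wei, J. -- {\em On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. (2) 174 (2011), 1485--1569.

\item[{[DS19]}] Dweik, S.; Santambrogio, F. -- {\em $L^p$ bounds for boundary-to-boundary transport densities, and $W^{1,p}$ bounds for the BV least gradient problem in 2D}, Calc. Var. Partial Differ. Equ. 58 (2019), Paper No. 31.

\item[{[FM09]}] Fern\'andez, I.; Mira, P. -- {\em Holomorphic quadratic differentials and the Bernstein problem in Heisenberg space}, Trans. Amer. Math. Soc. 361 (2009), 5737--5752.

\item[{[FV09]}] Ferrari, F.; Valdinoci, E. -- {\em A geometric inequality in the Heisenberg group and its applications to stable solutions of semilinear problems}, Math. Ann. 343 (2009), 351--370.

\item[{[FSSC01]}] Franchi, B.; Serapioni, R.; Serra Cassano, F. -- {\em Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

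\item[{[GG98]}] Ghoussoub, N.; Gui, C. -- {\em On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998), 481--491.

\item[{[G18]}] Golo, S. -- {\em Some remarks on contact variations in the first Heisenberg group}, Ann. Acad. Sci. Fenn. Math. 43 (2018), 311--335.

\item[{[GRS17]}] G\'orny, W.; Rybka, P.; Sabra, A. -- {\em Special cases of the planar least gradient problem}, Nonlinear Anal. 151 (2017), 66--95.

\item[{[HRR10]}] Hurtado, A.; Ritor\'e, M.; Rosales, C. -- {\em The classification of complete stable area-stationary surfaces in the Heisenberg group $\mathbb H^1$}, Adv. Math. 224 (2010), 561--600.

\item[{[KKM29]}] Knaster, B.; Kuratowski, C.; Mazurkiewicz, S. -- {\em Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. 14 (1929), 132--137.

\item[{[LS26]}] Lee, S.; Sarnataro, L. -- {\em A uniqueness theorem for Allen--Cahn global minimizers asymptotic to the Simons cone}, arXiv:2611.13435.

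\item[{[LWW17]}] Liu, Y.; Wang, K.; Wei, J. -- {\em Global minimizers of the Allen--Cahn equation in dimension $n\ge8$}, J. Math. Pures Appl. 108 (2017), 818--840.

\item[{[MSC01]}] Monti, R.; Serra Cassano, F. -- {\em Surface measures in Carnot-Carath\'eodory spaces}, Calc. Var. Partial Differ. Equ. 13 (2001), 339--376.

\item[{[NGR20]}] Nicolussi Golo, S.; Ritor\'e, M. -- {\em Area-minimizing cones in the Heisenberg group $\mathbb H^1$}, arXiv:2008.04027.

\item[{[PW13]}] Pacard, F.; Wei, J. -- {\em Stable solutions of the Allen--Cahn equation in dimension 8 and minimal cones}, J. Funct. Anal. 264 (2013), 1131--1167.

\item[{[R09]}] Ritor\'e, M. -- {\em Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\mathbb H^1$ with low regularity}, Calc. Var. Partial Differ. Equ. 34 (2009), 179--192.

\item[{[S09]}] Savin, O. -- {\em Regularity of flat level sets in phase transitions}, Ann. of Math. (2) 169 (2009), 41--78.

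\item[{[S58]}] Sion, M. -- {\em On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\end{itemize}
}

\end{document}
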